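# Half a moment per derivative: the exact smoothness of Markov chain steady states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much recurrence a Markov chain needs for its steady state to depend smoothly on a parameter. For regular parametric families, $k$ derivatives exist when the return time has a uniformly integrable moment of order $1+k/2$. For every nondegenerate chain with an atom, this condition is also necessary if performance measures may depend on the current excursion. The threshold for differentiability is therefore $3/2$, below the second moment required by earlier general criteria.

Nonexpansive recursions gain exactly one more derivative. They include multi-server queues, max-plus networks and fluid networks with feedback. Their stationary $p$-th moments are continuously differentiable under the $(p+1)$-th moment condition that makes them finite, with no absolute continuity assumption. The second derivative can fail to exist, even for two stable queues in series.

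## 1. Introduction

Let $P_\theta$ be Markov kernels with stationary laws $\pi_\theta$. Gradient estimation, optimization and the delta method all require $\theta\mapsto\pi_\theta f$ to be differentiable.

### Previous results

Under geometric ergodicity the theory is well developed [2–6]. Without it, the best general criterion I know is that of Rhee and Glynn [1, Theorem 4.1], on which the recent estimators of [7] rest. To compare results, consider the polynomial drift condition

$$P_\theta u^r\le u^r-c\,u^{r-1}+C\,1_A ,\tag{1}$$

which gives the return time to the small set $A$ a finite $r$-th moment. If $|f|\le u^p$, then $\pi_\theta f$ is finite for $r\ge p+1$. The criterion of [1] gives one derivative for $r>p+2$. Higher derivatives of stationary expectations are obtained there only under geometric ergodicity.

Rhee and Glynn observe that $p+1$ should be the correct order for the GI/GI/1 queue, and that this is hard to reach with general machinery. They treat Pareto service times by a separate random-walk argument. Other results for special models include differentiability of the GI/GI/1 functional for inputs with densities [8], smoothness in a Poisson arrival rate under moment conditions on coupling times [9], and pathwise methods [10].

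For independent coin tosses, Holtz, Nazarov and Peres [11] proved that stopping-time tails $n^{-t/2}$ correspond exactly to $C^t$ smoothness, for noninteger $t$. This is the closest precedent for the exponent $1/2$ below.

### What is new

| Conclusion, for $f$ of growth order $p$ | Moment order |
|---|---|
| Finiteness (classical) | $r\ge p+1$ |
| One derivative, general chain [1] | $r>p+2$ |
| $k$ derivatives, general chain (Theorem 1) | $r>p+1+k/2$ |
| One derivative, nonexpansive recursion (Theorem 4) | $r\ge p+1$ |
| $k\ge2$ derivatives, nonexpansive recursion (Theorem 4) | $r>p+1+(k-1)/2$ |

The last two rows concern locally Lipschitz $f$, such as moments. None of the three new thresholds can be lowered (Corollary 5 and Theorem 6). Theorem 2 gives a necessary and sufficient condition for every $k$. Theorem 3 gives smoothness without any irreducibility.

## 2. Results

The parameter ranges over a compact interval $\Theta$. For noninteger $t$, $C^t$ is the Hölder class. We write $\|\nu\|_w=\int w\,d|\nu|$ and abbreviate "uniformly integrable" to UI. Positive constants $c,C$ may change from line to line.

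### 2.1 General chains

Given $X_{n-1}=x$, an input $Z_n$ is drawn from $g_\theta(x,z)\kappa(x,dz)$, and $X_n=F(X_{n-1},Z_n)$. Taking $F(x,z)=z$ gives a general transition density. The *scores* are $\ell_j=\partial_\theta^jg_\theta/g_\theta$. We write $\ell_j(n)$ for the value at $(X_{n-1},Z_n)$. We use three hypotheses.

**(D$_k$)** The density $g_\theta$ is positive and $C^k$ in $\theta$. For all $x,\theta$, the scores $\ell_1,\dots,\ell_k$ have mean zero. We put $\omega_n=\max_{1\le j\le k}|\ell_j(n)|^{1/j}$.

**(S)** Condition (D$_k$) holds for all $k$, and $\sup_{x,\theta}E_x^\theta|\ell_j(1)|^q<\infty$ for all $j,q$.

**(A)** There are a set $A$, an integer $m\ge1$, a number $\lambda>0$ and probability measures $\varphi_\theta$ with $P_\theta^m(x,\cdot)\ge\lambda\varphi_\theta$ for $x\in A$. The time $\tau=\min\{n\ge1:X_n\in A\}$ is a.s. finite from every state.

For example, (S) holds for i.i.d. exponential or Gaussian inputs, and for the Pareto family of [1].

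**Theorem 1.** *Assume (D$_k$) and (A). For a weight $w\ge1$, put*
$$W=\sum_{n=0}^{\tau-1}w(X_n),\qquad J=\sum_{n=1}^\tau\omega_n^2 .$$
*Conditions on $W,J,\tau$ refer to the family $\{P_x^\theta:x\in A,\theta\in\Theta\}$. The map $\theta\mapsto\pi_\theta$ is $C^k$ in $\|\cdot\|_w$ in each of the following cases.*

*(a) For some $a,b>1$ with $1/a+1/b=1$, $W^a$ is UI and $\sup EJ^{kb/2}<\infty$.*

*(b) $w=1$, $\sup_{x,\theta}E_x^\theta\omega_1^{k+2}<\infty$ over all states $x$, and $\tau^{1+k/2}$ is UI.*

*(c) Condition (1) holds uniformly in $\theta$ for a function $u\ge1$ bounded on $A$. Moreover $w=u^p$ and $E_x^\theta\omega_1^{2r}\le Cu(x)^{2r\eta}$, where $p,\eta\ge0$ and*
$$r>p+1+k\left(\tfrac12+\eta\right).$$

When $A=\{o\}$, the proof gives the regenerative formula
$$\frac{d}{d\theta}\pi_\theta f=\frac1{E_o^\theta\tau}\,E_o^\theta\Big[\sum_{n=1}^\tau\ell_1(n)\ \sum_{n=0}^{\tau-1}\big(f(X_n)-\pi_\theta f\big)\Big].$$
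In this case the hypotheses of [1] force $E\tau^2<\infty$. Part (b) needs only order $3/2$, so it applies even when ergodic averages have infinite asymptotic variance.

For the converse, let $A=\{o\}$ and $E_o^\theta\tau<\infty$. The string of inputs since the last visit to $o$ is itself a Markov chain. It determines $X_n$ and has the same scores and return time. Its stationary law is
$$\hat\pi_\theta=\frac{\Lambda_\theta}{E_o^\theta\tau},\qquad \Lambda_\theta=\sum_{n\ge0}P_o^\theta\big((Z_1,\dots,Z_n)\in\cdot\,,\ \tau>n\big).$$

**Theorem 2.** *In this setting, assume (S) and $\inf_{x,\theta}E_x^\theta\ell_1(1)^2>0$. Let $k\ge1$.*

*(a) The map $\theta\mapsto\hat\pi_\theta$ is $C^k$ in total variation if and only if $\tau^{1+k/2}$ is UI.*

*(b) If $E_o^{\theta_0}\tau^{1+k/2}=\infty$, there is a bounded $f$ for which $\hat\pi_\theta f$ is not $k$ times differentiable at $\theta_0$.*

Up to an arbitrarily small loss in the exponent, a convergence rate can replace the recurrence structure.

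**Theorem 3.** *Assume (S), and fix $x$ and $f$. Suppose that $\sup_\theta E_x^\theta|f(X_n)|^a$ is bounded by a polynomial in $n$ for some $a>1$, and that*
$$\sup_\theta|E_x^\theta f(X_n)-\alpha(\theta)|\le Cn^{-\rho}.$$
*Then $\alpha\in C^t$ for every $t<2\rho$.*

### 2.2 Nonexpansive recursions

Now let $X_n=F(X_{n-1},Z_n)$ with i.i.d. inputs of law $\mu$. States and inputs lie in closed subsets of finite-dimensional normed spaces. Write $X_n^x$ for the chain started at $x$. Fix an input law $\mu^\circ$ with finite mean, and assume the following.

**(N1)** $|F(x,z)-F(y,z')|\le|x-y|+C|z-z'|$.

**(N2)** There are a Lipschitz function $U\ge c(1+|x|)$ and $\varepsilon>0$ such that, under $\mu^\circ$, $EU(X_1^x)\le U(x)-\varepsilon$ for all large $|x|$.

**(N3)** For each bounded set $B$ there are $m$ and an open set of input strings of length $m$, with positive probability under $\mu^\circ$, on which $x\mapsto X_m^x$ is $\frac12$-Lipschitz on $B$.

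Let $h\ge1$ be a Lipschitz function with
$$U(F(x,z))\le U(x)+Ch(z).\tag{2}$$
By (N1) and (N2), $h(z)=1+|z|$ always works. A smaller $h$ avoids moment assumptions on interarrival times.

Fix $p\ge1$. Let $\mathrm{Lip}_p$ be the set of functions $f$ with
$$|f(x)-f(y)|\le|x-y|(1+|x|+|y|)^{p-1}.$$
We consider input laws with $\int(1+|z|)h^p\,d\mu<\infty$. On their differences we use the weighted Wasserstein norm
$$\|\nu-\mu\|_*=\sup\big\{(\nu-\mu)\phi:\ |\phi(z)-\phi(z')|\le|z-z'|(h(z)+h(z'))^p\big\}.$$
We call these $\phi$ *test functions*. Derivatives for this norm are taken in the completion.

**Theorem 4.** *Assume (N1)–(N3). In a $\|\cdot\|_*$-neighbourhood of $\mu^\circ$ there is a unique stationary law $\pi_\mu$, and the following hold for all $f\in\mathrm{Lip}_p$.*

*(a) $|\pi_\nu f-\pi_\mu f|\le C\|\nu-\mu\|_*$.*

*(b) If $\theta\mapsto\mu_\theta$ is $C^1$ for $\|\cdot\|_*$, then $\alpha(\theta)=\pi_{\mu_\theta}f$ is $C^1$. Its derivative is $\alpha'(\theta)=\mu_\theta'(\psi_{\mu_\theta})$, where, for any fixed input $z_0$,*
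$$\psi_\mu(z)=\int\pi_\mu(dx)\sum_{n\ge0}\big[P_\mu^nf(F(x,z))-P_\mu^nf(F(x,z_0))\big].$$

*(c) Suppose that $\mu_\theta$ satisfies (S), that $\mu_{\theta_0}=\mu^\circ$, and that $\sup_\theta\int|z|^rd\mu_\theta<\infty$ for some $r>p+1$. Then $\alpha\in C^t$ near $\theta_0$ for every $t<1+2(r-p-1)$.*

Part (b) needs no likelihood ratio. Suppose that only one service time $V$, independent of the other inputs, depends on $\theta$. By integration by parts, it suffices that $\theta\mapsto P^\theta(V>\cdot)$ be $C^1$ in $L^1((1+v)^pdv)$. Given a finite $(p+1)$-th moment, this covers all mixtures and all scale families with a density. An example is the uniform law on $(0,\theta)$, whose support moves.

**Corollary 5.** *Write $V$ for service times and $T$ for interarrival times. Conditions (N1)–(N3) hold for:*

1. *the workload vector of the FCFS GI/GI/$s$ queue, if $EV<sET$;*
2. *open max-plus networks with negative Lyapunov exponent, including series and fork–join queues with $\max_iEV^i<ET$;*
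3. *discrete-time fluid networks with net input $Z$ and substochastic routing matrix $Q$ of spectral radius below one, if $(I-Q^\top)^{-1}EZ<0$.*

*For GI/GI/$s$, series and fork–join queues one can take $h=1+|V|$. If $T$ is independent of $V$, Theorem 4(a,b) then needs only $ET<\infty$ and $E|V|^{p+1}<\infty$.*

In these queues, $E|V|^{p+1}<\infty$ is necessary for the largest workload or the sojourn time to have a finite $p$-th moment [18]. So the principle anticipated in [1], that finite moments are differentiable, holds for all of them.

### 2.3 Sharpness

**Theorem 6.** *(a) Consider two queues in series with Poisson arrivals of rate $1/2$. Service at the first is Pareto with mean $1$ and tail index $\beta\in(2,5/2)$. Service at the second is exponential with mean $\theta$. Near $\theta=1$, the mean stationary sojourn time $\alpha$ is $C^t$ for all $t<2\beta-3$. However, for small $\delta>0$,*
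$$\alpha(1+\delta)+\alpha(1-\delta)-2\alpha(1)\ge c\,\delta^{2\beta-3}.$$
*In particular, $\alpha$ is not twice differentiable at $1$.*

*(b) Let $p\ge0$ and $\beta>p+1$. There is a recursion on $\mathbb R_+^2$ satisfying (S), (A) and (N1)–(N3), for which, for every $r\in(1,\beta)$, the inputs have bounded $r$-th moments and (1) holds with $u=1+|x|$, such that:*

- *if $\pi_\theta f$ is $C^t$ for all $|f|\le u^p$, then $t\le2(\beta-p-1)$;*
- *if $p\ge1$ and $\pi_\theta f$ is $C^t$ for all $f\in\mathrm{Lip}_p$, then $t\le1+2(\beta-p-1)$.*

**Scope.** Theorem 2 concerns all functions of the current excursion, and a particular function can be smoother. The Hölder endpoints in Theorems 3 and 4(c) are not settled here. Corollary 5 does not cover generalized Jackson networks with discrete customers and feedback.

## 3. Proofs of Theorems 1 and 3

Let $\mathcal F_n=\sigma(X_0,Z_1,\dots,Z_n)$, and put
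$$L_\theta(n)=\prod_{i\le n}g_\theta(X_{i-1},Z_i),\qquad H_j(n)=\partial_\theta^jL_\theta(n)/L_\theta(n).$$
The gain over [1] comes from the cancellation in these martingales. The first lemma is a discrete analogue of the Carlen–Krée inequality [13].

**Lemma 7.** *Assume (D$_k$). Let $\sigma$ be a finite stopping time, let $J_\sigma=\sum_{n\le\sigma}\omega_n^2$, and let $H_j^*=\max_{n\le\sigma}|H_j(n)|$. For $q>k$ and $1\le j\le k$,*
$$\|H_j^*\|_{q/j}\le C_{k,q}\|J_\sigma^{1/2}\|_q^j .$$

*Proof.* We have $H_0=1$, and Leibniz's rule gives
$$H_j(n)-H_j(n-1)=\sum_{i=1}^j\binom jiH_{j-i}(n-1)\ell_i(n).$$
So $H_j$ is a local martingale started at zero. Since $\sum_{n\le\sigma}\ell_i(n)^2\le J_\sigma^i$, its quadratic variation satisfies
$$[H_j]_\sigma^{1/2}\le C\sum_{i=1}^jH_{j-i}^*J_\sigma^{i/2}.$$
Apply the Burkholder–Davis–Gundy inequality in $L^{q/j}$, then Hölder's inequality and induction on $j$. ∎

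Under (S) it follows that, for all $j$ and $q$,
$$\|H_j(n)\|_q\le C_{j,q}\,n^{j/2}.\tag{3}$$

The next lemma is also a differentiability criterion for random-horizon expectations.

**Lemma 8.** *Assume (D$_k$) and fix an initial law. Let $\sigma$ be a stopping time, finite under every $P^\theta$, and let $W\ge1$ be $\mathcal F_\sigma$-measurable. Suppose that $W^a$ is UI and $\sup_\theta E^\theta J_\sigma^{kb/2}<\infty$ for conjugate exponents $a,b>1$. Then $\theta\mapsto P^\theta|_{\mathcal F_\sigma}$ is $C^k$ in $\|\cdot\|_W$, with $j$-th derivative $H_j(\sigma)\,dP^\theta$.*

*Proof.* Fix $\theta_0$. The density $D_\theta=L_\theta(\sigma)/L_{\theta_0}(\sigma)$ is pointwise $C^k$, with derivatives $H_j(\sigma)D_\theta$. By Scheffé's lemma, $D_\theta$ is continuous in $L^1(P^{\theta_0})$.

By Lemma 7, $H_j(\sigma)$ is bounded in $L^b(P^\theta)$. Hölder's inequality then shows that $\xi_\theta=WH_j(\sigma)$ is UI under the laws $P^\theta$.

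If $\xi_\theta$ is truncated at $\pm K$, the product $\xi_\theta D_\theta$ is continuous in $L^1(P^{\theta_0})$. The truncation error tends to zero uniformly in $\theta$ as $K\to\infty$. Hence each $W\partial_\theta^jD_\theta$ is $L^1$-continuous. The pointwise fundamental theorem of calculus and Fubini's theorem show that these are derivatives in $L^1$. ∎

We also need a standard consequence of polynomial drift; compare [14].

**Lemma 9.** *Let $K$ be a sub-Markov kernel, $u\ge1$ and $r\ge1$. At every point where $Ku^r\le u^r-cu^{r-1}$, we have, with $\epsilon=c/r$,*
$$K(u+\epsilon(n+1))^r\le(u+\epsilon n)^r\qquad(n\ge0).$$

*Proof.* Concavity of $t^{1/r}$ gives $(Ku^r)^{1/r}\le u-\epsilon$. Now apply Minkowski's inequality. ∎

**Proof of Theorem 1(a).** For a finite signed measure $\nu$ on $A$, define
$$\nu R_\theta=P_\nu^\theta(X_\tau\in\cdot),\qquad \nu G_\theta=E_\nu^\theta\sum_{n<\tau}\delta_{X_n}.$$
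By Lemma 8, these are $C^k$ in total variation and in $\|\cdot\|_w$ respectively. That is, the operator families $R_\theta$ and $G_\theta$ are strongly $C^k$. Products of strongly $C^k$ families are strongly $C^k$.

Let $\bar R_\theta=m^{-1}\sum_{j=1}^mR_\theta^j$. The first visit to $A$ at or after time $m$ is one of the first $m$ returns. Hence
$$\bar R_\theta(x,\cdot)\ge(\lambda/m)\varphi_\theta^A\qquad(x\in A),$$
where $\varphi_\theta^A$ is the law of first entrance into $A$ from $\varphi_\theta$. So $\bar R_\theta$ has norm at most $1-\lambda/m$ on measures of mass zero.

On that space, $B_\theta=(I-\bar R_\theta)^{-1}$ is uniformly bounded. The identity $B_{\theta'}-B_\theta=B_\theta(\bar R_{\theta'}-\bar R_\theta)B_{\theta'}$ shows that it is strongly $C^k$. For any $x\in A$, the unique invariant law of $\bar R_\theta$, and hence of $R_\theta$, is
$$\pi_\theta^A=\delta_x+(\delta_x\bar R_\theta-\delta_x)B_\theta .$$
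This is $C^k$. Finally, $\pi_\theta=\pi_\theta^AG_\theta/(\pi_\theta^AG_\theta1)$ by the cycle formula [15, Chapter 10], and the denominator is at least $1$. ∎

**Proof of (b).** For nonnegative adapted $\zeta_n$ and $r\ge1$, the Burkholder–Rosenthal inequality [12] states that
$$E\Big(\sum\zeta_n\Big)^r\le C_r\,E\Big(\sum E[\zeta_n|\mathcal F_{n-1}]\Big)^r+C_r\sum E\zeta_n^r .$$
Taking $\zeta_n=\xi_n1_{\{\tau\ge n\}}$ with $\xi_n\ge0$ adapted gives
$$E[\xi_n^r|\mathcal F_{n-1}]\le C\ \text{ for all }n\quad\Longrightarrow\quad E\Big(\sum_{n\le\tau}\xi_n\Big)^r\le C'E\tau^r.\tag{4}$$
Use (4) with $\xi_n=\omega_n^2$ and $r=1+k/2$. Then (a) applies with $W=\tau$, $a=r$ and $b=2r/k$. ∎

**Proof of (c).** By Lemma 9, $(u(X_{n\wedge\tau})+\epsilon(n\wedge\tau))^r$, $n\ge1$, is a nonnegative supermartingale. Its mean is bounded over $x\in A$ and $\theta$. So $E\tau^r$ is bounded. By the maximal inequality,
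$$Y=\max_{n\le\tau}(u(X_n)+\epsilon n)$$
has bounded moments of every order below $r$. By (4),
$$\tilde J=\sum_{n\le\tau}\omega_n^2\,u(X_{n-1})^{-2\eta}$$
has bounded $r$-th moment.

Now $W\le CY^{p+1}$ and $J\le\max(Y,\tilde J)^{1+2\eta}$. Put $r'=p+1+k(\frac12+\eta)<r$. Then (a) applies with $a=r'/(p+1)$ and $b=r'/(k(\frac12+\eta))$. ∎

For Theorem 3 we use Bernstein's dyadic argument, as in [11]. Interpolating against very high derivatives removes the need for the positivity used there.

**Lemma 10.** *Let $\alpha_N$ be smooth functions on $\Theta$ with $\|\alpha_N-\alpha\|_\infty\le CN^{-\rho}$. Suppose that $\|\alpha_N\|_{C^k}\le C_kN^{d+k/2}$ for all $k$, where $d$ does not depend on $k$. Then $\alpha\in C^t$ for every $t<2\rho$.*

*Proof.* For $k>t$, the interpolation inequality $\|\phi\|_{C^t}\le C\|\phi\|_\infty^{1-t/k}\|\phi\|_{C^k}^{t/k}$ gives
$$\|\alpha_{2N}-\alpha_N\|_{C^t}\le CN^{-\rho+t/2+(\rho+d)t/k}.$$
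The exponent is negative for large $k$. Sum over $N=2^j$. ∎

**Proof of Theorem 3.** By Lemma 8, $\alpha_N(\theta)=E_x^\theta f(X_N)$ has $k$-th derivative $E_x^\theta[f(X_N)H_k(N)]$. Hölder's inequality and (3) verify the hypothesis of Lemma 10. ∎

## 4. Proof of Theorem 2

Sufficiency in (a) is Theorem 1(b) for the chain of input strings. For the rest, put
$$a_N=N^{1+k/2}P_o^\theta(\tau>N),\qquad b_N=\sum_{N\le n<2N}E_o^\theta\big[|H_k(n)|;\tau>n\big].$$
We claim that, uniformly in $\theta$ and for all large $N$,
$$a_{2N}\le\tfrac12a_N+Cb_N+C/N.\tag{5}$$
The point is that no stopping rule can keep $H_k$ close to zero.

**Step 1: $H_k$ is nearly a Hermite polynomial.** Let
$$S_j(n)=\partial_\theta^j\log L_\theta(n),\qquad M_n=S_1(n),\qquad I_n=\sum_{i\le n}E[\ell_1(i)^2|\mathcal F_{i-1}].$$
The increments of $I_n$ are predictable and lie in $[c,C]$. Since $\partial_\theta^2\log g_\theta=\ell_2-\ell_1^2$, both $M_n$ and $S_2(n)+I_n$ are martingales. By (S), they are $O(\sqrt n)$ in every $L^q$, and every $S_j(n)$ is $O(n)$ in every $L^q$.

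Now $H_k$ is the complete Bell polynomial in $S_1,\dots,S_k$. It is homogeneous of degree $k$ when $S_j$ has weight $j$. Replacing $S_2$ by $-I_n$, and $S_j$ by $0$ for $j\ge3$, therefore changes it by $O(n^{(k-1)/2})$ in every $L^q$. The result is the $k$-th derivative at $t=0$ of $\exp(tM_n-t^2I_n/2)$. Thus
$$H_k(n)=\prod_{i=1}^k\big(M_n-x_i\sqrt{I_n}\big)+\mathcal E_n,\qquad\|\mathcal E_n\|_q\le C_qn^{(k-1)/2},\tag{6}$$
where $x_1,\dots,x_k$ are the zeros of the $k$-th Hermite polynomial, all real.

**Step 2: each factor is rarely small.** Fix $i$ and $\delta>0$. Put $Y_n=M_n-x_i\sqrt{I_n}$ and $y=\delta\sqrt N$. For $N\le n<2N$,
$$Y_{n+1}-Y_n=\ell_1(n+1)+d_n,\qquad|d_n|\le C/\sqrt N.$$
Let $\phi$ be the convex function with $\phi(0)=\phi'(0)=0$ and $\phi''=1_{[-2y,2y]}$. Then $|\phi'|\le2y$.

For $N\ge N_0(\delta)$, the conditional second moment of $\ell_1$ on $\{|\ell_1|\le y\}$ is at least half the minimal Fisher information. Convexity then gives
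$$E[\phi(Y_{n+1})-\phi(Y_n)|\mathcal F_n]\ge c\,1_{\{|Y_n|\le y\}}-Cy/\sqrt N .$$
Sum over $n$ and use $E[|Y_{2N}-Y_N|\,|\mathcal F_N]\le C\sqrt N$. This yields
$$\sum_{N\le n<2N}P(|Y_n|\le y\,|\mathcal F_N)\le C\delta N,\tag{7}$$
with $C$ independent of $\delta$.

**Step 3: proof of (5).** Suppose every factor in (6) exceeds $y$ in absolute value and $|\mathcal E_n|\le y^k/2$. Then $|H_k(n)|\ge y^k/2$. Apply (7) on the event $\{\tau>N\}\in\mathcal F_N$, and Markov's inequality to $\mathcal E_n$ with $q$ large. We obtain
$$b_N\ge\tfrac12\delta^kN^{k/2}\Big(NP(\tau>2N)-C\delta NP(\tau>N)-C_\delta N^{-1-k/2}\Big).$$
Choosing $\delta$ small proves (5).

**Step 4: conclusion.** The empty string has $\hat\pi_\theta$-mass $1/E_o^\theta\tau>0$. So if $\hat\pi_\theta$ is $C^k$, then so is $\Lambda_\theta$. On strings of length $n$, its $k$-th derivative is $H_k(n)1_{\{\tau>n\}}\,dP_o^\theta$.

The set $\{\Lambda_\theta^{(k)}:\theta\in\Theta\}$ is compact in total variation. Hence $\sum_jb_{2^j}$ converges uniformly in $\theta$. By (5), so does $\sum_ja_{2^j}$. This is equivalent to uniform integrability of $\tau^{1+k/2}$, which proves (a).

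For (b), suppose that $\hat\pi_\theta f$ is $k$ times differentiable at $\theta_0$ for every bounded $f$. Then so is $\Lambda_\theta f$. Take the $k$-th difference quotients of $\Lambda_\theta$ at $\theta_0$, along a sequence of steps tending to zero. They converge on every bounded $f$, so by the uniform boundedness principle they are bounded in total variation.

Restrict to strings of bounded length and pass to the limit. This gives $\sum_jb_{2^j}<\infty$ at $\theta_0$. By (5), $E_o^{\theta_0}\tau^{1+k/2}<\infty$. ∎

## 5. Proof of Theorem 4

Put $v(x,y)=1+|x|+|y|$, and drive $X^x$ and $X^y$ by the same inputs. The next estimate uses a distance-weighted kernel, an idea of Steinsaltz developed in [16]; see also [17].

**Lemma 11.** *Fix $r\ge2$ and a bound on $\mu(h^r)$. For all $\mu$ obeying this bound and sufficiently close to $\mu^\circ$ in the Wasserstein distance $W_1$, there is a unique stationary law, and $\int|x|^{r-1}d\pi_\mu\le C$. Moreover, let $d(x,y)$ be either $|x-y|$ or $\min(1,|x-y|)$. Then for $0\le q\le r$,*
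$$E\big[d(X_n^x,X_n^y)\,(n+v(X_n^x,X_n^y))^q\big]\le C\,d(x,y)\,v(x,y)^q.\tag{8}$$

*Proof.* Scale $U$ so that $U\ge1$, and let $\Delta=\max(U(X_1^x)-U(x),-L)$. Under $\mu^\circ$, $U(X_1^x)$ differs from its mean by at most $C(1+|Z_1|)$. So for a large constant $L$, $E\Delta\le-\varepsilon/2$ for all large $|x|$. Since $\Delta$ is Lipschitz in $Z_1$, uniformly in $x$, we have $E\Delta\le-\varepsilon/4$ for these $x$ and all $\mu$ near $\mu^\circ$.

By (2), $|\Delta|\le Ch(Z_1)$. Taylor's inequality
$$(U+\Delta)^r\le U^r+rU^{r-1}\Delta+C(U^{r-2}\Delta^2+|\Delta|^r)$$
therefore gives $P_\mu U^r\le U^r-cU^{r-1}+C$. The chain is Feller, so any limit point of its averaged laws is stationary and has the stated moment bound.

Put $\Phi(x,y)=U(x)^r+U(y)^r$. For some bounded set $B$,
$$E\Phi(X_1^x,X_1^y)\le\Phi-c\Phi^{1-1/r}+C1_{B\times B}.$$
Take $m$ and the open set from (N3) for this $B$. For $\mu$ near $\mu^\circ$, that set has probability at least some $\gamma>0$. In the truncated case, replace $d$ by the equivalent metric $\min(1+\operatorname{diam}B,|x-y|)$.

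For $x\ne y$, define
$$K\phi(x,y)=\frac{E[d(X_1^x,X_1^y)\,\phi(X_1^x,X_1^y)]}{d(x,y)}.$$
By (N1), $K$ is dominated by the transition kernel of the pair. By (N3), $K^m1\le1-\frac\gamma21_{B\times B}$. Hence, for a large constant $C'$, the function $\hat\Phi=\Phi+C'\sum_{j<m}K^j1$ satisfies
$$K\hat\Phi\le\hat\Phi-c\hat\Phi^{1-1/r}$$
everywhere. Also $\hat\Phi^{1/r}$ is comparable to $v$.

Iterating Lemma 9 gives (8) for $q=r$, and Jensen's inequality gives it for $q<r$. Uniqueness follows because $Ed(X_n^x,X_n^y)\to0$. ∎

We record two consequences, writing $v=v(x,y)$. For $f\in\mathrm{Lip}_p$ and $p-1\le q\le r$,
$$|P_\mu^nf(x)-P_\mu^nf(y)|\le C|x-y|\,v^q\,(n+1)^{-(q-p+1)}.\tag{9}$$
If $|\phi(x)-\phi(y)|\le\min(1,|x-y|)v^p$ for all $x,y$, and $p\le q\le r$, then
$$|P_\mu^n\phi(x)-P_\mu^n\phi(y)|\le Cv^q(n+1)^{-(q-p)}.\tag{10}$$
Every $f\in\mathrm{Lip}_p$ satisfies the hypothesis of (10).

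**Proof of (a).** The norm $\|\cdot\|_*$ dominates $W_1$, and $h^{p+1}$ is a multiple of a test function. So Lemma 11 applies near $\mu^\circ$ with $r=p+1$. Define
$$\Gamma_\mu^N(x,y)=\sum_{n<N}\big[P_\mu^nf(x)-P_\mu^nf(y)\big],\qquad\Gamma_\mu=\Gamma_\mu^\infty .$$
Use (9) with $q=p-1$ for $n\le v$, and with $q=p+1$ for $n>v$. The series converges locally uniformly in $(x,y)$, uniformly in $\mu$, and
$$|\Gamma_\mu^N(x,y)|\le C|x-y|\,v(x,y)^p\qquad(N\le\infty).\tag{11}$$
Thus increments of the solution of Poisson's equation grow one power more slowly than the solution itself. This replaces the random-walk argument of [1].

By (2), $1+|F(x,z)|\le C(1+|x|)h(z)$. So (11) gives
$$|\Gamma_\mu^N(F(x,z),F(x,z'))|\le C(1+|x|)^p\,|z-z'|\,(h(z)+h(z'))^p.\tag{12}$$
Set
$$\psi_{\nu,\mu}(z)=\int\pi_\nu(dx)\,\Gamma_\mu(F(x,z),F(x,z_0)).$$
The $p$-th moments of $\pi_\nu$ are bounded, so $\psi_{\nu,\mu}/C$ is a test function.

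The finite sum $f_N=\sum_{n<N}P_\mu^nf$ has growth order $p$, so it is $\pi_\nu$-integrable. Stationarity gives
$$\pi_\nu f-\pi_\nu P_\mu^Nf=\pi_\nu(P_\nu-P_\mu)f_N=\iint\Gamma_\mu^N(F(x,z),F(x,z_0))\,\pi_\nu(dx)\,(\nu-\mu)(dz).$$
Integrate (10) against $\pi_\nu\otimes\pi_\mu$, using $q=p$ for domination and $q=p+1$ for pointwise convergence. This shows that $\pi_\nu P_\mu^Nf\to\pi_\mu f$. The right side converges by (12). Hence
$$\pi_\nu f-\pi_\mu f=(\nu-\mu)\psi_{\nu,\mu},\tag{13}$$
which proves (a). ∎

**Proof of (b).** Each $P_\mu^nf(x)$ is continuous in $(\mu,x)$, by weak convergence and the bound on $\mu(h^{p+1})$. Hence $\Gamma_\mu(x,y)$ is jointly continuous.

By (a), $\pi_\nu$ depends continuously on $\nu$, both weakly and in its $p$-th moment. With (12), this shows that $\psi_{\nu,\mu}(z)$ is continuous in $(\nu,\mu)$ for each $z$.

By dominated convergence, $\xi(\psi_{\nu,\mu})$ is continuous in $(\nu,\mu)$ whenever $\xi$ is a multiple of a difference of admissible laws. Since $\psi_{\nu,\mu}/C$ is always a test function, this extends to every $\xi$ in the completion. Divide (13) by the parameter increment and let the increment tend to zero. This gives $\alpha'(\theta)=\mu_\theta'(\psi_{\mu_\theta,\mu_\theta})$, which is continuous in $\theta$. ∎

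**Proof of (c).** Take $h=1+|z|$. The condition on $t$ is strict, so we may decrease $r$ slightly. By Hölder's inequality we may then assume that $\int|\ell_1|h^r\,d\mu_\theta$ is bounded. Put $\rho=r-p-1>0$.

By Lemma 8 with $\sigma=1$, part (b) applies, and $\mu_\theta'=\ell_1\mu_\theta$. Define
$$\gamma_N(x)=\int\ell_1(z)\,\Gamma^N_{\mu_\theta}(F(x,z),F(x,z_0))\,\mu_\theta(dz)=E_x^\theta\Big[\ell_1(1)\sum_{n=1}^Nf(X_n)\Big].$$
The two expressions agree because $\ell_1$ has mean zero.

Sum (9) over $n\ge N$ with $q=r-1$, and use the bound on the $(r-1)$-th moment of $\pi_\theta$. This gives
$$|\alpha'(\theta)-\pi_\theta\gamma_N|\le CN^{-\rho}.$$

By (12), $|\gamma_N(x)|\le C(1+|x|)^p$. By (11),
$$|\gamma_N(x)-\gamma_N(y)|=\Big|\int\ell_1(z)\,\Gamma_{\mu_\theta}^N(F(x,z),F(y,z))\,\mu_\theta(dz)\Big|\le C|x-y|\,v(x,y)^p .$$
So (10) applies to $\gamma_N/C$ with $q=r-1$. For a fixed state $o$, it gives $|P_\theta^N\gamma_N(o)-\pi_\theta\gamma_N|\le CN^{-\rho}$.

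Thus $\alpha'$ is approximated uniformly, at rate $N^{-\rho}$, by
$$\alpha_N(\theta)=P_\theta^N\gamma_N(o)=E_o^\theta\big[Y\,\ell_1(N+1)\big],\qquad Y=\sum_{n=N+1}^{2N}f(X_n).$$
By (2), $\|Y\|_{r/p}\le CN^{p+1}$. The $\theta$-derivatives of $\ell_1$ are polynomials in the scores. Hölder's inequality and (3) therefore give
$$|\alpha_N^{(k)}(\theta)|\le\sum_{j=0}^k\binom kjE_o^\theta\big|Y\,H_j(2N)\,\partial_\theta^{k-j}\ell_1(N+1)\big|\le C_kN^{p+1+k/2}.$$
These bounds hold at every order, uniformly in $\theta$, so Fubini's theorem justifies the differentiation. Lemma 10 now gives $\alpha'\in C^{t}$ for all $t<2\rho$. ∎

## 6. Proof of Corollary 5

Either of the following conditions implies (N2).

**(i)** For some $m$, $\limsup_{|x|\to\infty}(E|X_m^x|-|x|)<0$. Take $U(x)=1+\sum_{j<m}E|X_j^x|$. Its drift is $E|X_m^x|-|x|$.

**(ii)** We have $|F(x,z)-x|\le C(1+|z|)$, and there is $\varepsilon>0$ such that every large $x$ has an $n$ with $E|X_n^x|+\varepsilon n<|x|$. Take
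$$U(x)=1+\inf_{n\ge0}\big(E|X_n^x|+\varepsilon n\big).$$
This function is 1-Lipschitz. It grows linearly because $E|X_n^x|\ge|x|-Cn$. For large $x$ the infimum may be restricted to $n\ge1$, which gives $PU\le U-\varepsilon$.

In each model below $F$ is increasing in $x$, so $U$ is increasing. If also $F(x,(V,T))\le F(x,(V,0))$, then (2) holds with $h=1+|V|$. This is the case for GI/GI/$s$, series and fork–join queues.

**GI/GI/$s$.** Use the maximum norm on ordered vectors. Here $F(x,(V,T))$ is the increasing rearrangement of $(x+Ve_1-T\mathbf 1)^+$, so (N1) holds.

Compare with the initial state $|x|\mathbf 1$. When $|x|\ge\sum_{i\le m}T_i$, no server idles in that system, so
$$|X_m^x|-|x|\le\sum_{i\le m}(V_i/s-T_i)+\max_{i\le m}V_i .$$
The left side is always at most $\sum_{i\le m}V_i$, and $E\max_{i\le m}V_i=o(m)$. Fatou's lemma gives (i).

For (N3), choose $v_0<st_0$ with $P(V<v_0,T>t_0)>0$. Consider strings in which every input satisfies these two inequalities. From $|x|\le b$, the queue is dominated by the queue with constant input $(v_0,t_0)$ started at $b\mathbf1$. In that queue the waiting times obey $w_{n+s}=(w_n+v_0-st_0)^+$, so they vanish from some index $n_0$ on.

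In the original queue, therefore, no customer waits from index $n_0$ on. All earlier work is finished within a further $\lceil(b+n_0v_0)/t_0\rceil$ steps. After that, the state does not depend on $x$.

**Max-plus networks.** On $\mathbb R_+^d$ with the maximum norm,
$$F(x,z)_i=\max\Big(b_i(z),\ \max_j\big(A_{ij}(z)+x_j\big)\Big).$$
Here $b_i\ge0$ is Lipschitz, and each $A_{ij}$ is Lipschitz or identically $-\infty$. So (N1) holds.

Let $a_m$ be the largest entry of the max-plus product of the first $m$ matrices. A negative Lyapunov exponent means that $Ea_m<0$ for some $m$. For series and fork–join queues the exponent is $\max_iEV^i-ET$ [19]. Coordinatewise,
$$0\le X_m^0\le X_m^x\le\max(X_m^0,\ a_m+|x|).$$
Monotone convergence gives (i). On the open event $\{a_n<-b\}$, the map $x\mapsto X_n^x$ is constant on $\{|x|\le b\}$. By subadditivity, this event has positive probability for a large multiple $n$ of $m$. This gives (N3).

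**Fluid networks.** Use the $\ell^1$ norm and put $R=I-Q^\top$. The model is
$$X_n^x=x+\sum_{j\le n}Z_j+RY_n^x\ge0,$$
where $Y_0^x=0$, $Y^x$ is nondecreasing, and its $i$-th coordinate increases at step $n$ only if $X^x_{n,i}=0$. We use these standard properties of the reflection map [20, Chapter 7; 21].

- It is Lipschitz in the supremum norm on paths.
- For $x\le y$, we have $X^x\le X^y$, and $D_n=Y_n^x-Y_n^y$ is nonnegative and nondecreasing.
- If $R^{-1}EZ<0$, the reflected path with constant drift $EZ$ is zero from time $C|x|$ on.

Since $\mathbf1^\top R\ge0$, the second property gives nonexpansiveness for ordered pairs. General pairs follow by passing through $x\vee y$. With the first property this gives (N1). The first and third properties and the law of large numbers give $E|X^x_{\lceil C|x|\rceil}|=o(|x|)$, and hence (ii).

For (N3) we use the argument of [22]. Let $x\le y\le b\mathbf1$. Call a time interval a *round* if every coordinate of $Y^{b\mathbf1}$ strictly increases in it. When coordinate $i$ increases at step $n$, both $X_{n,i}^x$ and $X_{n,i}^y$ vanish, so
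$$D_{n,i}=(y-x)_i+(Q^\top D_n)_i .$$
By induction, $D_n\ge\sum_{l<j}(Q^\top)^l(y-x)$ after $j$ successive rounds. Therefore
$$|X_n^y-X_n^x|=\mathbf1^\top(y-x-RD_n)\le\mathbf1^\top(Q^\top)^j(y-x)\le\tfrac12|y-x|$$
for large $j$. General pairs again follow through $x\vee y$.

Completing $j$ rounds by time $m$ is an open condition on the inputs. It has positive probability for large $m$, because $Y_n^{b\mathbf1}\ge-R^{-1}(b\mathbf1+\sum_{l\le n}Z_l)\to\infty$ in every coordinate. ∎

## 7. Proof of Theorem 6

**Proof of (a).** The smoothness claim is Theorem 4(c) with $p=1$ and $r$ close to $\beta$.

For the lower bound, number the customers backwards in time. Let $V_i$ and $\theta\xi_i$ be their two service times, where $\xi_i$ is standard exponential. The stationary sojourn time is
$$D(\theta)=\max_{0\le j\le l}\Big[\sum_{i=j}^lV_i+\theta\sum_{i=0}^j\xi_i-\sum_{i=1}^lT_i\Big].$$
It is convex in $\theta$, so its second difference is always nonnegative. At $\theta=1$, the bracket equals a function of $l$ plus
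$$S_j=\sum_{i=1}^j(\xi_i-V_{i-1}),$$
which is a centred random walk with finite variance.

Let $n=\lceil K\delta^{-2}\rceil$, with $K$ chosen below. For $n\le m\le2n$, let $D^{(m)}$ be $D(1)$ computed with $V_m$ replaced by $0$. Let $\mathcal A_m$ be the event that $V_m>7n$ and
$$D^{(m)}<n,\qquad\sum_{i=1}^{2n}T_i\le5n,\qquad\sum_{i=1}^m\xi_i\ge n/2,\qquad\max_{j\le m}|S_j|\le C_0\sqrt n .$$
The four displayed conditions are independent of $V_m$. For a large constant $C_0$ and all large $n$, they hold together with probability at least $1/2$. This follows from $D^{(m)}\le D(1)$, the law of large numbers and Kolmogorov's inequality. Thus $P(\mathcal A_m)\ge cn^{-\beta}$.

On $\mathcal A_m$, the pair $(m,m)$ has value above $2n$. It follows that the events $\mathcal A_m$ are disjoint. It also follows that a pair $(j^*,l^*)$ optimal at $\theta=1$ has $j^*\le m\le l^*$.

Use the pair $(m,l^*)$ at $1+\delta$ and the pair $(0,l^*)$ at $1-\delta$. On $\mathcal A_m$ this gives
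$$D(1+\delta)+D(1-\delta)-2D(1)\ge\delta\sum_{i=1}^m\xi_i+S_m-2S_{j^*}\ge\frac{\delta n}2-3C_0\sqrt n\ge\sqrt n$$
when $K$ is large. Summing over $m$, the second difference of $\alpha$ is at least $cn^{3/2-\beta}\ge c\delta^{2\beta-3}$. ∎

**Proof of (b).** With the maximum norm on $\mathbb R_+^2$, let
$$F\big((x_1,x_2),(V,T)\big)=\big(\max(x_1-1,V),\ \max(x_2-T,V)\big).$$
Here $P(V>y)=(1+y)^{-\beta}$, and $T$ is an independent exponential variable with mean $\theta\in[1/2,2]$.

Conditions (S) and (N1) are clear. The bound $u(F)\le\max(u-\min(1,T),1+V)$ gives (N2). It also gives (1), with $A$ bounded, for $1<r<\beta$. When $V>|x|$ the next state is $(V,V)$, which gives (A) and (N3).

With $S_m=T_1+\dots+T_m$, the stationary state is
$$X=\Big(\max_{m\ge0}(V_m-m),\ \max_{m\ge0}(V_m-S_m)\Big).$$
Fix $\epsilon\in(0,1/4)$ and an integer $k>t$. For large $n$, put $\sigma=n^{1/2+\epsilon}$, $\delta=n^{-1/2+2\epsilon}$ and
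$$\phi_n(x)=\big[\min(\sigma-|x_1-x_2|,\ x_1-n,\ 3n-x_1)\big]^+ .$$

*Reduction to one large input.* Call an index $m$ large if $V_m\ge(n+m)/2$. The number $N$ of large indices satisfies $EN=O(n^{1-\beta})$ and $EN(N-1)=O(n^{2-2\beta})$. For $\theta\ge1$, the event $\{S_m\ge m/2-n/4\text{ for all }m\}$ is independent of the $V_m$ and fails with probability $O(e^{-cn})$.

On that event, indices that are not large contribute less than $3n/4$ to both maxima. If also $N\le1$, then $\phi_n(X)=\sum_m\phi_n(V_m-m,V_m-S_m)$. Consequently
$$\pi_\theta\phi_n=\sum_{m\ge0}E^\theta\phi_n(V_m-m,V_m-S_m)+O(\sigma n^{2-2\beta}).$$

*The value at $\theta=1$.* For $m\le n$, we have $|S_m-m|\le\sigma/2$ with probability at least $1/2$. Independently, $V_m-m\in[3n/2,5n/2]$ with probability at least $cn^{-\beta}$. So the sum is at least $c\sigma n^{1-\beta}$.

*The values at $\theta=1+j\delta$, $1\le j\le k$.* The terms with $m\le2\sigma/\delta=2n^{1-\epsilon}$ contribute $O(\sigma n^{1-\epsilon-\beta})$. For larger $m$, Chebyshev's inequality gives
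$$P(|S_m-m|\le\sigma)\le C/(\delta^2m)\le Cn^{-3\epsilon}.$$
So the sum is $o(\sigma n^{1-\beta})$.

It follows that the $k$-th forward difference of $\pi_\theta\phi_n$ at $1$, with step $\delta$, has absolute value at least $c\sigma n^{1-\beta}$.

Suppose now that $\pi_\theta f\in C^t$ for all $f$ in one of the two classes. By the closed graph theorem, these differences are $O(\delta^t)$ uniformly over the class.

- The class $|f|\le u^p$ contains $n^p\phi_n/\sigma$. Hence $n^{p+1-\beta}\le C\delta^t$.
- The class $\mathrm{Lip}_p$ contains $n^{p-1}\phi_n/2$. Hence $n^{p+1/2-\beta}\le C\delta^t$.

Let $n\to\infty$ and then $\epsilon\to0$. This gives $t\le2(\beta-p-1)$ and $t\le1+2(\beta-p-1)$ respectively. ∎
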